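\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\D}{\mathcal D}

\begin{document}

\title[Area laws for interacting bosons]{Area Laws for Interacting Lattice Bosons along Gapped Paths and after a Quench}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the entanglement entropy of interacting bosons on a $d$-dimensional lattice. We consider finite range Hamiltonians that are dominated by their on-site terms, such as the Bose--Hubbard and lattice $\phi^4$ models. Along a path with a uniform spectral gap, we show that the ground state entropy of any region changes by at most a constant times its surface area. Hence a ground state that is adiabatically connected to a product state obeys an area law in every dimension, which solves a problem of Kim and Kuwahara for this class of models. Moreover, for the Bose--Hubbard dynamics with hopping strength $J$, started from any state with mean occupations at most $\nu\geq1$, the entropy changes in time $t$ by at most $C_dJ\nu t$ times the surface area. This is optimal up to the constant $C_d$.
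\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}

Area laws for the entanglement entropy describe how quantum correlations are organized in many body states, and they underlie the use of tensor networks in numerical work, see e.g., \cite{ECP}. For spin systems with a unique gapped ground state, the area law is a theorem in one dimension \cite{Hastings}, and a proof in two dimensions has recently been given in \cite{OpenAI}.

In arbitrary dimension, the main general results for spin systems concern the \emph{change} of the entropy. Under a local time evolution it is at most proportional to the time and to the surface area \cite{BHV,EO}. Along a gapped path of Hamiltonians it is at most proportional to the surface area, so that the area law is a property of a whole gapped phase \cite{VAMV,MAVV}, see also \cite{Michalakis}. The latter result combines quasi-adiabatic continuation \cite{HW,BMNS} with the \emph{small incremental entangling} (SIE) theorem, conjectured in \cite{Bravyi} and proved in \cite{VAMV}. This theorem bounds the entangling rate of an interaction $O$ between systems of dimension $D$ by $C\|O\|\log D$.

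For bosons both $\|O\|$ and $D$ are infinite, and much less is known. Area laws have been established for gapped harmonic lattices \cite{CEPD}, for thermal states of the Bose--Hubbard model \cite{LS}, and for some gapped chains with bosonic or gauge degrees of freedom \cite{ATBSW}. Kim and Kuwahara \cite{KK} proved the area law for gapped \emph{one-dimensional} systems in the Bose--Hubbard and $\phi^4$ classes, along with bounds on the ground state occupation numbers in all dimensions. They pose as an open problem to prove the bosonic area law in higher dimensions, assuming an adiabatic path to a trivial system, and they suggest combining their bounds with the SIE theorem.

The dynamics of interacting bosons is also harder to control. Information can travel at unbounded speed \cite{EG}. In Bose--Hubbard type models, almost linear or linear light cones hold in special states \cite{KS,YL}, but for initial states of bounded density the light cone has radius $t^d$ up to logarithms, and this is attained by a time-dependent protocol \cite{KVS}; see \cite{LR} for a review. The reason is that many particles can gather in a small region. Can they also speed up the growth of entanglement by gathering at the boundary of a subsystem?

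In this work, we prove bosonic versions of both results on the change of the entropy. First, the area law is stable along gapped paths, in any dimension and for regions of any shape, for finite range Hamiltonians whose on-site terms dominate the interactions. This solves the problem from \cite{KK} for all finite range models in their Bose--Hubbard class and for the lattice $\phi^4$ model. No conservation law or parity symmetry is needed. Second, the entropy in the Bose--Hubbard model grows at most linearly in time, for every initial state of bounded mean density. The bound has the optimal dependence on time, density and surface area.

A global cutoff on the occupation numbers has to grow with the volume, and so do the resulting Lieb--Robinson velocity and SIE constant. We avoid such a cutoff by two estimates. One is a form of the SIE theorem in which $\|O\|$ is replaced by the norm of the vector $O\psi$, and $\log D$ by a logarithmic moment of the local energy. The other bounds all powers of a local energy by powers of the total excitation energy, uniformly in the volume. Together they allow a separate cutoff at each length scale. For the dynamical bound, we move the boundary of the subsystem and average over its position.

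The remaining sections are arranged as follows. Section \ref{sec:Model} introduces the models and states the two main results, Theorems \ref{thm:path} and \ref{thm:quench}, followed by comments and special cases. In Section \ref{sec:Rates} we derive a formula for the change of the entropy and two upper bounds for entangling rates. Section \ref{sec:Path} contains the local energy bound, Lemma \ref{lem:energy}, and the proof of Theorem \ref{thm:path}. Theorem \ref{thm:quench} is proved in Section \ref{sec:Quench}.

\section{Model and Main Results}\label{sec:Model}

\subsection{Model}\label{subsec:Model}
Fix an integer $d\geq1$ and a constant $\kappa\geq2$. Let $\Lambda$ be a finite connected graph whose balls satisfy
\begin{equation}\label{eq:growth}
|B(x,r)|\leq\kappa(1+r)^d\quad\text{for all }x\in\Lambda,\ r\geq0,
\end{equation}
for example a box in $\Z^d$ or a discrete torus. Each site carries a separable Hilbert space $\HH_x$ and a self-adjoint \emph{local energy} $N_x$ with
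\begin{equation}\label{eq:N}
1\leq\inf\spec N_x\leq\kappa\quad\text{and}\quad\Tr N_x^{-\kappa}\leq\kappa.
\end{equation}
For $Z\subset\Lambda$ we set $\HH_Z=\bigotimes_{x\in Z}\HH_x$ and $N_Z=\sum_{x\in Z}N_x$. The common domain of all powers of $N_\Lambda$ is denoted by $\D$.

An operator $O:\D\to\D$ that acts only on the sites in $Z$ is said to have \emph{order} $\theta\geq0$ on $Z$, with constants $(c_a)$, if
\begin{equation}\label{def:order}
\|N_Z^aO\varphi\|\leq c_a\|N_Z^{a+\theta}\varphi\|\quad\text{for all }a\geq0,\ \varphi\in\D.
\end{equation}
Orders add under products. If $Z\subset Z'$, then $O$ also has order $\theta$ on $Z'$, with constants $2^a(c_a+c_0)$, because $N_{Z'}^a\leq2^a(N_Z^a+N_{Z'\setminus Z}^a)$ and $N_{Z'\setminus Z}$ commutes with $O$. If $O$ is symmetric, duality and interpolation give
\begin{equation}\label{eq:form}
|\langle\varphi,O\varphi\rangle|\leq c_0\|N_Z^{\theta/2}\varphi\|^2.
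\end{equation}

Fix a range $R\geq1$ and write $B_x=B(x,R)$. We consider paths of Hamiltonians
\begin{equation}\label{def:H}
H(s)=\sum_{x\in\Lambda}\big(u_x(s)N_x+v_x(s)\big),\qquad s\in[0,1],
\end{equation}
under the following assumptions.
\begin{itemize}
\item[(H1)] The functions $u_x$ are $C^1$, with $\kappa^{-1}\leq u_x\leq\kappa$ and $|u_x'|\leq\kappa$.
\item[(H2)] There is $\theta\in[0,1)$ such that $v_x(s)$ and $v_x'(s)$ are symmetric and have order $\theta$ on $B_x$, with constants $(c_a)$ independent of $x$ and $s$. The map $s\mapsto v_x(s)N_{B_x}^{-\theta}$ is $C^1$ in norm.
\end{itemize}
Since $\theta<1$, the Kato--Rellich theorem shows that $H(s)$ is self-adjoint on the domain of $N_\Lambda$, bounded below, and has compact resolvent.

The assumptions hold in the following cases, when the coefficients are bounded in $C^1$ and the leading on-site coefficients are bounded below by a positive constant.
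\begin{itemize}
\item[(a)] \emph{The Bose--Hubbard class.} Here $\HH_x=\ell^2(\mathbb N_0)$, with annihilation operator $b_x$ and $n_x=b_x^*b_x$. For an integer $k\geq2$, the Hamiltonian is $\sum_xU_xn_x^{k/2}$ plus a symmetric finite range polynomial of degree at most $k-1$ in the $b_x$ and $b_x^*$. We take $N_x=(n_x+1)^{k/2}$. A monomial of degree $j$ changes the occupations by at most $j$ and has order $j/k$, so we can take $\theta=1-1/k$. The usual Bose--Hubbard model has $k=4$.
\item[(b)] \emph{Anharmonic crystals.} Here $\HH_x=L^2(\R)$, with position $q_x$ and momentum $p_x$. For an integer $k\geq2$, the Hamiltonian is $\sum_x(\mu_xp_x^2+\lambda_xq_x^{2k})$ plus a real finite range polynomial of degree at most $2k-1$ in the $q_x$. On-site dilations, which do not affect entanglement, make $\mu_x=\lambda_x$. We take $N_x=1+p_x^2+q_x^{2k}$, which satisfies (\ref{eq:N}) because $N_x\geq p_x^2+q_x^2$. The lattice $\phi^4$ model has $k=2$.
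\end{itemize}
In case (b), $\D$ is the Schwartz space, and (H2) holds with $\theta=1-\frac1{2k}$ because $q_x$ has order $\frac1{2k}$ and $p_x$ has order $\frac12$ on any $Z\ni x$. For $a=0$ this follows from $q_x^{2k}\leq N_Z$, $p_x^2\leq N_Z$ and the operator monotonicity of roots. Suppose that both bounds hold for $a\in[0,j]$. The identity $N_Zq_x=q_xN_Z-2ip_x$ gives the bound for $q_x$ at $a=j+1$, and by interpolation on $[0,j+1]$. Then $N_Zp_x=p_xN_Z+2ik\,q_x^{2k-1}$ does the same for $p_x$.

\subsection{Gapped paths}
For $A\subset\Lambda$, let $\varrho_A$ be the reduced state on $\HH_A$ of a unit vector $\psi$, or of a density matrix $\varrho$. Its von Neumann entropy is denoted by $S_A(\psi)$ or $S_A(\varrho)$,
\begin{equation}
S_A=-\Tr\varrho_A\log\varrho_A .
\end{equation}
For a pure state this is the entanglement entropy between $A$ and $A^c=\Lambda\setminus A$. The boundary $\partial A$ is the set of edges with exactly one endpoint in $A$.

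We say that the path (\ref{def:H}) has \emph{gap} $\gamma>0$ if, for every $s\in[0,1]$, the lowest eigenvalue $E(s)$ of $H(s)$ is simple and
\begin{equation}\label{def:gap}
\spec H(s)\subset\{E(s)\}\cup[E(s)+\gamma,\infty).
\end{equation}
The normalized ground state is denoted by $\psi_s$.

\subsection{A quench in the Bose--Hubbard model}
For the second result, $\Lambda=(\Z/L\Z)^d$ with $L\geq3$, and
\begin{equation}\label{def:BH}
H_{\rm BH}(t)=\sum_{\{x,y\}}\big(J_{xy}(t)\,b_x^*b_y+\overline{J_{xy}(t)}\,b_y^*b_x\big)+\sum_{x\in\Lambda}V_x(t,n_x).
\end{equation}
The first sum is over the edges, and $|J_{xy}(t)|\leq J$. The on-site terms $V_x(t,n)$ are arbitrary real numbers; they may be attractive and need not be bounded in $n$. All coefficients are piecewise continuous in $t$. The total particle number is conserved, so the dynamics is defined on each of its finite-dimensional eigenspaces. We write $\varrho_t$ for the time evolution of an initial state $\varrho_0$.

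\subsection{Results}
Our first result says that the area law is a property of a whole gapped phase of bosons.

\begin{thm}\label{thm:path}
Assume (\ref{eq:growth}), (\ref{eq:N}), (H1) and (H2), and that the path $H(s)$ has gap $\gamma$. Then there exists $C<\infty$ such that
\begin{equation}\label{eq:path}
|S_A(\psi_1)-S_A(\psi_0)|\leq C\,|\partial A|\quad\text{for all }A\subset\Lambda.
\end{equation}
The constant $C$ depends only on $d$, $\kappa$, $R$, $\theta$, $(c_a)$ and $\gamma$.
\end{thm}

The second result is a dynamical area law.

\begin{thm}\label{thm:quench}
Let $\nu\geq1$, and let $\varrho_0$ be any state with $\Tr\varrho_0n_x\leq\nu$ for all $x\in\Lambda$. Then, under the dynamics generated by (\ref{def:BH}),
\begin{equation}\label{eq:quench}
|S_A(\varrho_t)-S_A(\varrho_0)|\leq C_d\,J\nu t\,|\partial A|\quad\text{for all }A\subset\Lambda\text{ and }t\geq0,
\end{equation}
where $C_d$ depends only on $d$.
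\end{thm}

Some comments on the scope of these bounds are in order.
\begin{itemize}
\item Neither bound contains a logarithm of the volume, of $|A|$ or of the time, and no regularity of $A$ is required.
\item In Theorem \ref{thm:path} we do not assume bounds on the occupation numbers or a Lieb--Robinson bound for $H(s)$. Theorem \ref{thm:quench} needs only first moments of the initial state.
\item The gap along the path is a hypothesis, as it is for spins in \cite{VAMV,MAVV}. We do not derive an area law from the gap of $H(1)$ alone. Nor do we treat power law interactions, or couplings of the same degree as the on-site term, some of which are allowed in the one-dimensional result of \cite{KK}.
\end{itemize}

We single out three special cases.
\begin{itemize}\itemsep0.2cm
\item[(i)] If $H(0)$ has no coupling between different sites, then $\psi_0$ is a product state, and we obtain the statement asked for in \cite{KK}.
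\begin{cor}\label{cor:area}
Under the assumptions of Theorem \ref{thm:path}, if $\psi_0$ is a product state, then $S_A(\psi_1)\leq C|\partial A|$ for all $A\subset\Lambda$.
\end{cor}
This applies to a Mott insulator of the Bose--Hubbard model, with a chemical potential included in $H$, whenever its parameters can be joined to zero hopping without closing the gap. It applies in the same way to the $\phi^4$ model. The coupling at the end of the path need not be small.

\item[(ii)] After a quench from the Mott state with $\nu$ particles on every site, Theorem \ref{thm:quench} gives $S_A(\varrho_t)\leq C_dJ\nu t|\partial A|$. A cube of side $\ell$ therefore needs a time at least of order $\ell/(J\nu)$ to reach a volume law, however the potentials and hopping amplitudes are modulated.

\item[(iii)] The bound (\ref{eq:quench}) is optimal up to $C_d$. Let $L$ be a multiple of $4$, $m=\lfloor\nu\rfloor-1$ and $V_x=U(n_x-m)(n_x-m-1)$. Prepare each pair $\{x,x+e_1\}$ with $x_1$ even in the state $2^{-1/2}(|m,m+1\rangle+|m+1,m\rangle)$. For $A=\{0\leq x_1<L/2\}$ the initial entropy vanishes.

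In the limit $U\to\infty$, with $L$ fixed, the dynamics is confined to the occupations $m$ and $m+1$. Hopping of strength $J$ on one edge during the time $\tau=\pi/(2J(m+1))$ then exchanges the two occupations, up to a phase that depends on them. Apply this alternately on the odd and on the even edges in direction $e_1$, starting with the odd ones. After $j<L/8$ steps the two halves of each pair are at distance $2j+1$, so at least $j|\partial A|$ pairs have exactly one half in $A$. The occupations of these halves are uniformly distributed and are determined by those in $A^c$. Hence $\varrho_A$ is block diagonal with respect to them, and at $t=j\tau$,
\begin{equation}
\lim_{U\to\infty}S_A(\varrho_t)\geq j\,|\partial A|\log2\geq\frac{\log2}{\pi}\,J\nu t\,|\partial A|.
\end{equation}
\end{itemize}

\section{Entangling Rates}\label{sec:Rates}

In this section we express the change of the entropy as the integral of a rate, Lemma \ref{lem:formula}, and we bound this rate in Lemmas \ref{lem:SIE} and \ref{lem:hop}. The statements remain valid if an auxiliary system is included in $A^c$.

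\subsection{Modular Hamiltonians}
Fix a unit vector $\psi$. For $A\subset\Lambda$, let $K_A$ be equal to $-\log\varrho_A$ on the support of $\varrho_A$ and to zero on its kernel. The Schmidt decomposition shows that
\begin{equation}\label{eq:Schmidt}
K_A\psi=K_{A^c}\psi
\end{equation}
whenever one of the two sides is defined. We also put
\begin{equation}
W_x=\kappa\log N_x+\log\kappa\quad\text{and}\quad W_X=\sum_{x\in X}W_x .
\end{equation}
By (\ref{eq:N}), we have $W_X\geq0$ and $\Tr_{\HH_X}e^{-W_X}\leq1$.

The next lemma is a weighted version of the dimension bound for the conditional entropy variance of Dupuis and Fawzi \cite{DF}.

\begin{lem}\label{lem:variance}
Let $X\subset A$, and let $\psi$ be in the domain of $W_X$. Then
\begin{equation}\label{eq:variance}
\|(K_{A^c}-K_{A\setminus X})\psi\|\leq2+\|W_X\psi\|.
\end{equation}
In particular, $\|K_A\psi\|\leq2+\|W_A\psi\|$.
\end{lem}

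\begin{proof}
The operators $\varrho_{A\setminus X}$, $\varrho_{A^c}$ and $W_X$ act on three different tensor factors. Let $(\alpha_i)$, $(\beta_j)$, $(\zeta_l)$ be orthonormal bases of their eigenvectors, with eigenvalues $\lambda_i$, $\mu_j$, $w_l$. Then
\begin{equation}
P(i,j,l)=|\langle\alpha_i\otimes\beta_j\otimes\zeta_l,\psi\rangle|^2
\end{equation}
is a probability distribution, carried by the triples with $\lambda_i,\mu_j>0$. The left side of (\ref{eq:variance}) is the $L^2(P)$ norm of the random variable $Y=\log(\lambda_i/\mu_j)$, and $\|W_X\psi\|$ is that of $w=w_l$.

The partial inner products $\mu_j^{-1/2}\langle\beta_j,\psi\rangle$ with $\mu_j>0$ are orthonormal vectors in $\HH_A$. Bessel's inequality gives $\sum_jP(i,j,l)/\mu_j\leq1$, and so
\begin{equation}
\mathbb E\,e^{Y-w}\leq\sum_{i,l}\lambda_ie^{-w_l}\leq1.
\end{equation}
Exchanging the roles of $A\setminus X$ and $A^c$ gives $\mathbb E\,e^{-Y-w}\leq1$. Hence $P(|Y|-w>z)\leq2e^{-z}$, and
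\begin{equation}
\mathbb E\,(|Y|-w)_+^2\leq\int_0^\infty4ze^{-z}\,dz=4.
\end{equation}
Since $|Y|\leq w+(|Y|-w)_+$, this proves (\ref{eq:variance}). For the last claim, take $X=A$ and use (\ref{eq:Schmidt}).
\end{proof}

\subsection{A formula for the change of the entropy}
Inner products are linear in the second argument. For $\psi$ in the domain of $K_A$, we define a continuous, real linear functional by
\begin{equation}\label{def:Gamma}
\Gamma_A(\xi;\psi)=-2\IM\langle\xi,K_A\psi\rangle,\qquad\xi\in\HH_\Lambda .
\end{equation}

\begin{lem}\label{lem:formula}
Let $\psi_s$, $s\in[0,1]$, be a continuous, piecewise $C^1$ curve of unit vectors, and let $K_A$ be defined from $\psi_s$ at each $s$. If $\sup_s\|K_A\psi_s\|<\infty$, then
\begin{equation}\label{eq:formula}
S_A(\psi_1)-S_A(\psi_0)=\int_0^1\Gamma_A(i\psi_s';\psi_s)\,ds.
\end{equation}
\end{lem}

\begin{proof}
For $0<\epsilon\leq1$, let $\eta_\epsilon(\lambda)=-\int_0^\lambda(1+\log(\mu+\epsilon))\,d\mu$. This function is analytic near $[0,1]$ and vanishes at $0$, and $s\mapsto\varrho_A$ is piecewise $C^1$ in trace norm. Since $\Tr\varrho_A'=0$, the holomorphic functional calculus gives
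\begin{equation}
\frac d{ds}\Tr\eta_\epsilon(\varrho_A)=\Tr\eta_\epsilon'(\varrho_A)\varrho_A'=-2\RE\langle\psi_s',\log(\varrho_A+\epsilon)\psi_s\rangle.
\end{equation}
Integrate over $s$ and let $\epsilon\to0$. For $0<\lambda\leq1$ we have $|\log(\lambda+\epsilon)|\leq1+|\log\lambda|$ and $|\eta_\epsilon(\lambda)|\leq\lambda(3+|\log\lambda|)$, so dominated convergence applies on both sides. The integrand tends to $2\RE\langle\psi_s',K_A\psi_s\rangle=\Gamma_A(i\psi_s';\psi_s)$.
\end{proof}

\subsection{Upper bounds}
The following lemma replaces the SIE theorem. The operator norm of $O$ does not appear in it.

\begin{lem}\label{lem:SIE}
Let $\psi\in\D$ be a unit vector, and let $O$ be bounded, self-adjoint and supported in $Z$. If $Z\subset A$ or $Z\subset A^c$, then $\Gamma_A(O\psi;\psi)=0$. In general,
\begin{equation}\label{eq:SIE}
|\Gamma_A(O\psi;\psi)|\leq2\,\|O\psi\|\Big(2+\sum_{x\in Z\cap A}\|W_x\psi\|\Big).
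\end{equation}
\end{lem}

\begin{proof}
If a region $F$ is disjoint from $Z$, then $O$ commutes with the spectral projections of $K_F$, and $\langle O\psi,K_F\psi\rangle$ is real. Together with (\ref{eq:Schmidt}) this gives the first claim. Taking $F=A\setminus X$ with $X=Z\cap A$, it also gives
\begin{equation}
\Gamma_A(O\psi;\psi)=-2\IM\langle O\psi,(K_{A^c}-K_{A\setminus X})\psi\rangle.
\end{equation}
Now apply the Cauchy--Schwarz inequality and Lemma \ref{lem:variance}.
\end{proof}

For a hopping term, first moments are enough. That product interactions have dimension-free entangling rates is known in the bounded case \cite{CLV}.

\begin{lem}\label{lem:hop}
Let $\psi$ have a bounded number of particles, let $x\in A$, $y\in A^c$, and $O=zb_x^*b_y+\bar zb_y^*b_x$ with $|z|\leq J$. Then
\begin{equation}
|\Gamma_A(O\psi;\psi)|\leq2J\,\langle\psi,(n_x+n_y+1)\psi\rangle.
\end{equation}
\end{lem}

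\begin{proof}
Write $\psi=\sum_i\sqrt{\lambda_i}\,e_i\otimes f_i$ for the Schmidt decomposition, a finite sum with $\lambda_i>0$. The matrix $O_{ij}=\langle e_i\otimes f_i,O\,e_j\otimes f_j\rangle$ has an antisymmetric imaginary part. Therefore
\begin{equation}
|\Gamma_A(O\psi;\psi)|=\Big|\sum_{i,j}\sqrt{\lambda_i\lambda_j}\,\log\frac{\lambda_i}{\lambda_j}\,\IM O_{ij}\Big|\leq\sum_{i,j}(\lambda_i+\lambda_j)|O_{ij}|,
\end{equation}
where we used $\sqrt{\lambda\mu}\,|\log(\lambda/\mu)|\leq|\lambda-\mu|$. With $\alpha_{ij}=\langle e_i,b_xe_j\rangle$ and $\beta_{ij}=\langle f_i,b_yf_j\rangle$, we have
\begin{equation}
|O_{ij}|\leq J\big(|\alpha_{ji}\beta_{ij}|+|\alpha_{ij}\beta_{ji}|\big)\leq\frac J2\big(|\alpha_{ij}|^2+|\alpha_{ji}|^2+|\beta_{ij}|^2+|\beta_{ji}|^2\big).
\end{equation}
By Bessel's inequality,
\begin{equation}
\sum_{i,j}(\lambda_i+\lambda_j)|\alpha_{ij}|^2\leq\|b_x^*\psi\|^2+\|b_x\psi\|^2=\langle\psi,(2n_x+1)\psi\rangle.
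\end{equation}
The same bound holds for $\beta$ and $n_y$, and the claim follows.
\end{proof}

\section{An Area Law along Gapped Paths}\label{sec:Path}

Until the last step we fix $s$ and omit it from the notation. We set
\begin{equation}
G=H-E+1\geq1,\quad\text{so that }G\psi=\psi .
\end{equation}
Constants $C$ and $C_k$ may change from line to line. They depend only on the parameters listed in Theorem \ref{thm:path}, and on $k$ where indicated.

\subsection{Local energies}
First we note that $\D$ is also the common domain $\D'$ of all powers of $H$. Clearly $\D\subset\D'$. Suppose that $\D'$ lies in the domain of $N_\Lambda^a$, which is true for $a=1$. For $\varphi\in\D'$, the vector $\sum_xu_xN_x\varphi=H\varphi-\sum_xv_x\varphi$ then lies in the domain of $N_\Lambda^{a-\theta}$, so $\varphi$ lies in that of $N_\Lambda^{a+1-\theta}$. Iteration gives $\D'=\D$. In particular, $\psi\in\D$ and $e^{itH}\D=\D$.

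The next lemma is a quantitative form of this observation that is uniform in the volume. Related comparisons of local and global energies for bounded interactions are in \cite{AKL}, and occupation number bounds for the ground state itself are in \cite{KK}.

\begin{lem}\label{lem:energy}
For all integers $k\geq1$, all $y\in\Lambda$ and all $\varphi\in\D$,
\begin{equation}\label{eq:energy}
\|N_y^k\varphi\|\leq C_k\|G^k\varphi\|.
\end{equation}
\end{lem}

\begin{proof}
We begin with the form bound
\begin{equation}\label{eq:energy-form}
\langle\varphi,N_y\varphi\rangle\leq C\langle\varphi,G\varphi\rangle.
\end{equation}
Let $\|\varphi\|=1$ and $\omega=\langle\varphi,\cdot\,\varphi\rangle$. It suffices to consider a site $y$ at which $\mu=\max_z\omega(N_z)$ is attained. Let $\omega'$ be the product of the restriction of $\omega$ to $\Lambda\setminus\{y\}$ with a lowest eigenstate of $N_y$. Then $\omega'(N_y)\leq\kappa$, and $\omega'(N_z)\leq\mu$ for all $z$. By (\ref{eq:form}) and Jensen's inequality, $|\omega(v_z)|+|\omega'(v_z)|\leq C\mu^\theta$. The two states agree on the terms of $H$ that do not act on $y$. Thus
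\begin{equation}
E\leq\omega'(H)\leq\omega(H)-\kappa^{-1}\mu+\kappa^2+C\mu^\theta .
\end{equation}
Since $\theta<1$, we obtain $\mu\leq C\omega(G)$, which is (\ref{eq:energy-form}).

Now let $\varphi\in\D$ be arbitrary, and put $M_a(\varphi)=\max_y\|N_y^a\varphi\|<\infty$. We have $\|N_{B_z}^a\varphi\|\leq|B_z|^{a+1}M_a(\varphi)$. Apply (\ref{eq:energy-form}) to $F\varphi$, where $F=N_y^{a}$ and $a=k-\frac12$. The identity $2FGF=F^2G+GF^2+[F,[H,F]]$ gives
\begin{equation}\label{eq:IMS}
\|N_y^k\varphi\|^2\leq C\RE\langle N_y^k\varphi,N_y^{k-1}G\varphi\rangle+C\,|\langle\varphi,[F,[H,F]]\varphi\rangle|.
\end{equation}
Only the terms $v_z$ with $y\in B_z$ contribute to the double commutator. For each of them we write $N=N_{B_z}$. Then $F$ commutes with $N$ and $F\leq N^a$, so (\ref{eq:form}) and (\ref{def:order}) give
\begin{align}
|\langle F\varphi,v_zF\varphi\rangle|&\leq c_0\|N^{a+\theta/2}\varphi\|^2,\\
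|\langle F^2\varphi,v_z\varphi\rangle|&\leq\|N^{-a+\theta/2}F^2\varphi\|\,\|N^{a-\theta/2}v_z\varphi\|\leq c_{a-\theta/2}\|N^{a+\theta/2}\varphi\|^2.
\end{align}
Taking the maximum over $y$ in (\ref{eq:IMS}), we arrive at
\begin{equation}
M_k(\varphi)^2\leq C\,M_k(\varphi)\,M_{k-1}(G\varphi)+C_k\,M_{a+\theta/2}(\varphi)^2 .
\end{equation}
Because $a+\theta/2<k$, the last term is at most $\frac12M_k(\varphi)^2+C_k\|\varphi\|^2$. Hence
\begin{equation}
M_k(\varphi)\leq C_k\big(M_{k-1}(G\varphi)+\|\varphi\|\big),
\end{equation}
and (\ref{eq:energy}) follows by induction.
\end{proof}

The derivative of the Hamiltonian is $H'=\sum_xO_x$, where $O_x=u_x'N_x+v_x'$ is symmetric and has order $1$ on $B_x$. We will need that
\begin{equation}\label{eq:Opsi}
\|G^kO_x\psi\|\leq C_k\quad\text{for all integers }k\geq0.
\end{equation}
Indeed, $(H-E)^jO_x\psi=O^{(j)}\psi$, where $O^{(0)}=O_x$ and $O^{(j+1)}=[H,O^{(j)}]$. Only terms of $H$ that overlap the support of $O^{(j)}$ contribute to the commutator. Thus $O^{(j)}$ has order $j+1$ on $B(x,(2j+1)R)$, with constants independent of $x$ and $\Lambda$. Lemma \ref{lem:energy}, applied to $\psi$, now gives (\ref{eq:Opsi}).

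\subsection{Local approximation of the response}
As in \cite{HW,BMNS}, choose a smooth even real function $\chi$ that vanishes near $0$ and equals $1$ outside $(-\gamma,\gamma)$, and define $w$ by
\begin{equation}
\int_\R w(t)e^{i\lambda t}\,dt=-i\,\frac{\chi(\lambda)}{\lambda}.
\end{equation}
The right side is odd, purely imaginary and square integrable, and all its derivatives are integrable. Hence $w$ is real and $\int(1+|t|)^k|w(t)|\,dt<\infty$ for every $k$. Let $Q=1-|\psi\rangle\langle\psi|$. By the gap condition (\ref{def:gap}),
\begin{equation}\label{def:xi}
\xi_x:=\int_\R w(t)\,e^{it(H-E)}O_x\psi\,dt=-i(H-E)^{-1}QO_x\psi .
\end{equation}

We approximate $\xi_x$ by applying local self-adjoint operators to $\psi$. The method of truncating near $x$ and then using a Lieb--Robinson bound follows \cite{KS,KVS}. Lemma \ref{lem:energy} takes the place of the particle transport estimates used there.

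\begin{lem}\label{lem:local}
For every $x\in\Lambda$ and $r\geq R$ there is a bounded self-adjoint operator $D_{x,r}$, supported in $B(x,r)$, such that
\begin{equation}\label{eq:local}
\|\xi_x-D_{x,r}\psi\|\leq C_kr^{-k}\quad\text{for all }k.
\end{equation}
\end{lem}

\begin{proof}
Put $m=r^{1/2}$ and $X=B(x,r)$. Let $P_y$ be the spectral projection of $N_{B_y}$ onto $[0,m]$. For $T=v_y$ or $T=O_y$, the operator $\bar T=P_yTP_y$ is self-adjoint, is supported in $B_y$, and satisfies $\|\bar T\|\leq Cm$. By (\ref{def:order}) and Lemma \ref{lem:energy}, for $\varphi\in\D$,
\begin{equation}\label{eq:trunc}
\|(T-\bar T)\varphi\|\leq\|(1-P_y)T\varphi\|+\|T(1-P_y)\varphi\|\leq C_km^{-k}\|G^{k+1}\varphi\|.
\end{equation}

Let $\bar H$ be obtained from $H$ by replacing $v_y$ with $\bar v_y$ whenever $B_y$ meets $X$. This changes at most $Cr^d$ terms, and $\bar H$ is self-adjoint on the domain of $H$. Write $U_t=e^{it(H-E)}$ and $\bar U_t=e^{it(\bar H-E)}$. Since $U_t$ commutes with $G$, Duhamel's formula and (\ref{eq:trunc}) give
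\begin{equation}\label{eq:Duhamel}
\|(U_t-\bar U_t)\varphi\|\leq\int_{-|t|}^{|t|}\|(H-\bar H)U_{t'}\varphi\|\,dt'\leq C_k|t|\,r^dm^{-k}\|G^{k+1}\varphi\|.
\end{equation}
Using $U_{-t}\psi=\psi$, we decompose
\begin{equation}
U_tO_x\psi-\bar U_t\bar O_x\bar U_{-t}\psi=(U_t-\bar U_t)O_x\psi+\bar U_t(O_x-\bar O_x)\psi+\bar U_t\bar O_x(U_{-t}-\bar U_{-t})\psi.
\end{equation}
By (\ref{eq:Opsi}), (\ref{eq:trunc}) and (\ref{eq:Duhamel}),
\begin{equation}\label{eq:approx1}
\|U_tO_x\psi-\bar U_t\bar O_x\bar U_{-t}\psi\|\leq C_k(1+|t|)\,r^dm^{1-k}.
\end{equation}

Next, write $\bar H=H_X+H_{X^c}+H_\partial$. Here $H_X$ and $H_{X^c}$ collect the terms supported in $X$ and in $X^c$, and $H_\partial$ is the sum of the $\bar v_y$ for which $B_y$ meets both sets. The operator $H_X$ consists of on-site terms and of interactions with diameter at most $2R$ and norm at most $Cm$. Let $\tau_t(\cdot)=e^{itH_X}\cdot e^{-itH_X}$. The Lieb--Robinson bound with unbounded on-site terms \cite{NRSS,NSY} states that
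\begin{equation}
\|[\tau_t(T_1),T_2]\|\leq C\,|Z_1|\,\|T_1\|\,\|T_2\|\,e^{Cm|t|-\dist(Z_1,Z_2)}
\end{equation}
for bounded operators $T_1,T_2$ supported in $Z_1,Z_2$. The terms of $H_\partial$ are at distance at least $r-3R$ from $B_x$. As $H_\partial$ is bounded, Duhamel's formula gives
\begin{equation}\label{eq:approx2}
\|\bar U_t\bar O_x\bar U_{-t}-\tau_t(\bar O_x)\|\leq\int_{-|t|}^{|t|}\|[H_\partial,\tau_{t'}(\bar O_x)]\|\,dt'\leq C|t|\,r^dm^2e^{Cm|t|-r}.
\end{equation}

Finally, we define, as a strong integral,
\begin{equation}
D_{x,r}=\int_{|t|\leq r^{1/4}}w(t)\,\tau_t(\bar O_x)\,dt.
\end{equation}
This operator is bounded, self-adjoint and supported in $X$. For $|t|\leq r^{1/4}$ we have $m|t|\leq r^{3/4}$, and $k$ is arbitrary in (\ref{eq:approx1}). So the errors (\ref{eq:approx1}) and (\ref{eq:approx2}) decay faster than any power of $r$. The same holds for the part $|t|>r^{1/4}$ of the integral (\ref{def:xi}), by the decay of $w$ and $\|O_x\psi\|\leq C$.
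\end{proof}

\subsection{Proof of Theorem \ref{thm:path}}
By (H1) and (H2), $s\mapsto H(s)N_\Lambda^{-1}$ is $C^1$ in norm. Hence so are the resolvent and, because of the gap, the ground state projection. We choose the phase so that $\psi_s$ is $C^1$ and $\langle\psi_s,\psi_s'\rangle=0$. First order perturbation theory and (\ref{def:xi}) give
\begin{equation}
i\psi_s'=-i(H-E)^{-1}QH'\psi_s=\sum_{x\in\Lambda}\xi_x .
\end{equation}
Lemma \ref{lem:energy} shows that $\|W_y\psi_s\|\leq C$ for all $y$ and $s$. By Lemma \ref{lem:variance}, the hypothesis of Lemma \ref{lem:formula} is satisfied. It remains to prove, for each $s$, that
\begin{equation}\label{eq:goal}
\sum_{x\in\Lambda}|\Gamma_A(\xi_x;\psi)|\leq C\,|\partial A|.
\end{equation}

Let $r_j=2^jR$, $\Delta_{x,0}=D_{x,r_0}$, and $\Delta_{x,j}=D_{x,r_j}-D_{x,r_{j-1}}$ for $j\geq1$. These operators are bounded and self-adjoint, and $\Delta_{x,j}$ is supported in $B(x,r_j)$. By Lemma \ref{lem:local} and $\|\xi_x\|\leq C$,
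\begin{equation}
\xi_x=\sum_{j\geq0}\Delta_{x,j}\psi\quad\text{and}\quad\|\Delta_{x,j}\psi\|\leq C\,r_j^{-2d-1}.
\end{equation}
Lemma \ref{lem:SIE} and (\ref{eq:growth}) then give
\begin{equation}
|\Gamma_A(\Delta_{x,j}\psi;\psi)|\leq C\,r_j^{-d-1}.
\end{equation}
Moreover, the left side vanishes unless $B(x,r_j)$ meets both $A$ and $A^c$. In that case the ball, being connected, contains an edge of $\partial A$. For fixed $j$ this happens for at most $Cr_j^d|\partial A|$ sites $x$. Since $\Gamma_A(\cdot\,;\psi)$ is additive and continuous, the sum in (\ref{eq:goal}) is at most $C|\partial A|\sum_jr_j^{-1}$. This finishes the proof. \qed

\section{A Dynamical Area Law}\label{sec:Quench}

We turn to Theorem \ref{thm:quench}. In this section $C$ depends only on $d$.

We may assume that $\varrho_0$ has a bounded number of particles. Indeed, project $\varrho_0$ onto total particle number at most $M$ and normalize. This commutes with the dynamics and changes $\nu$ by a factor that tends to $1$ as $M\to\infty$. The entropy is continuous on sets of states with bounded mean particle number, see e.g., \cite{Winter}, so the bound passes to the limit. We then purify $\varrho_0$ by a finite-dimensional auxiliary system, which we include in the complement of every region.

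Write $\rho_x(t)=\Tr\varrho_tn_x$. The terms of (\ref{def:BH}) that do not cross the boundary of a region have rate zero, as in Lemma \ref{lem:SIE}. Lemmas \ref{lem:formula} and \ref{lem:hop} therefore give, for every $F\subset\Lambda$,
\begin{equation}\label{eq:rate}
|S_F(\varrho_t)-S_F(\varrho_0)|\leq2J\int_0^t\sum_{\{x,y\}\in\partial F}\big(\rho_x(t')+\rho_y(t')+1\big)\,dt'.
\end{equation}
This alone is not enough, since $\rho_x(t')$ may become large on $\partial A$. We will apply it to a family of regions close to $A$. Comparing the entropy across different cuts is in the spirit of the minimal cut picture of \cite{NRVH}.

Fix $t$ with $Jt>0$, and let
\begin{equation}
r=\min\{L,\lceil Jt\rceil\},\qquad Q_c=c+\{0,\ldots,r-1\}^d\quad(c\in\Lambda).
\end{equation}
The first ingredient is a simple case of the known particle transport bounds \cite{SHOE,FLS,KVS}.

\begin{lem}\label{lem:density}
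For all $c\in\Lambda$ and $0\leq t'\leq t$, we have $\sum_{x\in Q_c}\rho_x(t')\leq C\nu r^d$.
\end{lem}

\begin{proof}
If $r=L$, this is conservation of the particle number. Otherwise $Jt\leq r$. Let $g_x=e^{-\dist(x,c)/r}$, so that $|g_x-g_y|\leq\frac2r\min\{g_x,g_y\}$ on every edge. The on-site terms commute with all $n_x$, and $2|\Tr\varrho_{t'}b_x^*b_y|\leq\rho_x+\rho_y$. Hence
\begin{equation}
\Big|\frac d{dt'}\sum_xg_x\rho_x\Big|\leq J\sum_{\{x,y\}}|g_x-g_y|(\rho_x+\rho_y)\leq\frac{4dJ}r\sum_xg_x\rho_x .
\end{equation}
Gronwall's inequality gives $\sum_xg_x\rho_x(t')\leq e^{4d}\nu\sum_xg_x\leq C\nu r^d$. It remains to note that $g_x\geq e^{-d}$ on $Q_c$.
\end{proof}

We smooth the indicator function of $A$ on the scale $r$ and take its level sets,
\begin{equation}
f(x)=r^{-d}|A\cap Q_x|,\qquad A_\lambda=\{x;\ f(x)>\lambda\},\qquad\tfrac13\leq\lambda\leq\tfrac23 .
\end{equation}
The next lemma bounds the cost of replacing $A$ by $A_\lambda$.

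\begin{lem}\label{lem:move}
For $\frac13\leq\lambda\leq\frac23$ and $0\leq t'\leq t$,
\begin{equation}
|S_A(\varrho_{t'})-S_{A_\lambda}(\varrho_{t'})|\leq C\nu r\,|\partial A|.
\end{equation}
\end{lem}

\begin{proof}
Let $F$ be the symmetric difference of $A$ and $A_\lambda$. By subadditivity and the Araki--Lieb inequality, adding or removing a site $x$ changes the entropy by at most $S_{\{x\}}$. The entropy of one mode is at most that of the thermal state with the same mean occupation, so $S_{\{x\}}\leq1+\log(1+\rho_x)\leq d(1+\rho_x)^{1/d}$. Every site lies in $r^d$ of the cubes $Q_c$. Thus
\begin{equation}\label{eq:move1}
|S_A-S_{A_\lambda}|\leq d\,r^{-d}\sum_{c\in\Lambda}\ \sum_{x\in F\cap Q_c}(1+\rho_x)^{1/d}.
\end{equation}

Let $Q_c^+$ be the cube with corner $c$ and side $\min\{2r-1,L\}$. It contains $Q_x$ for every $x\in Q_c$. Let $m_c$ be the smaller of $|Q_c^+\cap A|$ and $|Q_c^+\setminus A|$. We claim that
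\begin{equation}\label{eq:move2}
|F\cap Q_c|\leq3m_c .
\end{equation}
This is clear if $m_c\geq r^d/3$. If $|Q_c^+\cap A|<r^d/3$, then $f<\frac13$ on $Q_c$, so $F\cap Q_c=A\cap Q_c$. If $|Q_c^+\setminus A|<r^d/3$, then $f>\frac23$ on $Q_c$, so $F\cap Q_c=Q_c\setminus A$. This proves (\ref{eq:move2}).

In particular, only cubes with $m_c\geq1$ contribute to (\ref{eq:move1}). The edge-isoperimetric inequality in the grid \cite{BL} implies that a nonempty set of $m$ points in a $d$-dimensional cube, occupying at most half of it, has at least $m^{1-1/d}$ boundary edges inside the cube. So the number $e_c$ of edges of $\partial A$ inside $Q_c^+$ is at least $m_c^{1-1/d}$. By H\"older's inequality, (\ref{eq:move2}), Lemma \ref{lem:density} and $\nu\geq1$,
\begin{equation}
\sum_{x\in F\cap Q_c}(1+\rho_x)^{1/d}\leq(3m_c)^{1-1/d}(C\nu r^d)^{1/d}\leq C\nu r\,e_c .
\end{equation}
Each edge lies in $Q_c^+$ for at most $(2r)^d$ values of $c$, so $\sum_ce_c\leq(2r)^d|\partial A|$. Substituting into (\ref{eq:move1}) completes the proof.
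\end{proof}

We can now finish the proof of Theorem \ref{thm:quench}. An edge $\{x,y\}$ belongs to $\partial A_\lambda$ for a set of levels $\lambda$ of measure at most
\begin{equation}
|f(x)-f(y)|\leq r^{-d}\,\big|\{z\in Q_0;\ \{x+z,y+z\}\in\partial A\}\big|.
\end{equation}
Together with Lemma \ref{lem:density}, this gives at every time $t'\in[0,t]$,
\begin{align}
\int_{1/3}^{2/3}\sum_{\{x,y\}\in\partial A_\lambda}(\rho_x+\rho_y+1)\,d\lambda
&\leq\sum_{\{x,y\}\in\partial A}r^{-d}\sum_{z\in Q_0}(\rho_{x-z}+\rho_{y-z}+1)\nonumber\\
&\leq C\nu\,|\partial A|.
\end{align}
Integrating (\ref{eq:rate}) with $F=A_\lambda$ over $\lambda$, we find a level $\lambda\in[\frac13,\frac23]$ for which
\begin{equation}\label{eq:last}
|S_{A_\lambda}(\varrho_t)-S_{A_\lambda}(\varrho_0)|\leq CJ\nu t\,|\partial A|.
\end{equation}
If $Jt\leq1$, then $r=1$ and $A_\lambda=A$, so (\ref{eq:last}) is the desired bound. If $Jt>1$, then $r\leq2Jt$, and (\ref{eq:quench}) follows from (\ref{eq:last}) and Lemma \ref{lem:move}, applied at the times $0$ and $t$. \qed

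\end{document}
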